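\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}

\begin{document}

\title{Polarisation sets of Green operators by a commutator argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a normally hyperbolic operator on a vector bundle over a globally hyperbolic
spacetime, Fewster showed that the polarisations of the Green kernels are given by
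parallel transport along null geodesics. We give a simpler proof of the full theorem.
Every endomorphism that is parallel along a null geodesic is the principal symbol of an
operator that commutes microlocally with the wave operator and hence, by causality, with
its Green operators. A polarisation must commute with all these endomorphisms, which
fixes it up to a scalar. The same symbol construction also yields the wavefront sets.
We need neither propagation of polarisation, nor a deformation of the operator, nor the
known singularities of the scalar Green operators.
\end{abstract}

\section{Introduction}\label{sec:intro}

The singularities of Green operators underlie the Hadamard condition of quantum field
theory in curved spacetimes~\cite{Radzikowski}. For fields with several components the
wavefront set can be too coarse, since it does not determine what survives when a Green
operator is composed with an operator whose principal symbol has a kernel.
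Fewster~\cite{Fewster} met this difficulty by computing the finer polarisation
set~\cite{Dencker} of the Green operators of any normally hyperbolic operator, and used
the result to repair a step in the treatment of the Proca field in~\cite{MMV}. Our aim
is to simplify the proof of his theorem. We start with its statement.

Let $(M,g)$ be a globally hyperbolic spacetime, $B\to M$ a complex vector bundle of
finite rank, and $\Omega^{1/2}$ the bundle of half-densities. Let $P$ be a normally
hyperbolic operator on $\Gamma^\infty(B\otimes\Omega^{1/2})$, that is, a second order
differential operator with principal symbol $q\,\id_B$, where $q(x,k)=-g_x^{-1}(k,k)$.
Its Weitzenb\"ock connection $\nabla^B$ is defined by
\begin{equation}\label{eq:Weitz}
 (-g)^{-1/4}P(-g)^{1/4}=g^{\mu\nu}\nabla^{T^*M\otimes B}_\mu\nabla^B_\nu+V,
\end{equation}
with $V$ of order zero~\cite[Lem.~1.5.5]{BGP}. The retarded $(+)$ and advanced $(-)$
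Green operators $E^\pm$ are the continuous maps from compactly supported smooth sections
to smooth sections such that
\begin{equation}\label{eq:Green}
 PE^\pm f=f=E^\pm Pf,\qquad \supp E^\pm f\subset J^\pm(\supp f);
\end{equation}
see~\cite[Sec.~3.4]{BGP}. We put $E=E^--E^+$ and use one symbol for an operator and its
kernel. Kernels take values in $B\boxtimes B^*$, whose fibre at $(x,x')$ we regard as
$\Hom(B_{x'},B_x)$.

Write $\Nc$ for the set of nonzero null covectors. The integral curves in $\Nc$ of the
Hamiltonian vector field $X_q$ are called bicharacteristic strips; they consist of a null
geodesic $\gamma$ together with the covector $k=-\frac12\dot\gamma^\flat$. If $(x,k)$
and $(x',k')$ lie on one strip, we write $(x,k)\sim(x',k')$ and let
$\Pi^{x',k'}_{x,k}\in\Hom(B_{x'},B_x)$ be $\nabla^B$-parallel transport along its
geodesic. Define
\begin{align*}
 \Delta&=\{(x,k;x,-k):k\neq0\}=\WF(\id),\\
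 \Rc&=\{(x,k;x',-k'):(x,k)\sim(x',k')\},\qquad
 \Rc^\pm=\{(x,k;x',-k')\in\Rc:x\in J^\pm(x')\},\\
 \Rc^\#_\pol&=\{(x,k;x',-k';w):(x,k;x',-k')\in\Rc^\#,~w\in\CC\Pi^{x',k'}_{x,k}\},
\end{align*}
where $\#$ is $+$, $-$ or empty. The definition of the polarisation set $\WF_\pol$ is
recalled in section~\ref{sec:pol}, and $0$ denotes the zero section over the nonzero
covectors of $M\times M$.

\begin{thm}[Fewster {\cite[Thm.~1.1]{Fewster}}]\label{thm:main}
For every $(M,g)$, $B$ and $P$ as above:
\begin{enumerate}[a)]
\item $\WF_\pol(E^\pm)=\Rc^\pm_\pol\cup\WF_\pol(\id)$, where
 $\WF_\pol(\id)=\{(x,k;x,-k;w):k\neq0,~w\in\CC\,\id_{B_x}\}\cup0$;
\item $\WF_\pol(E)=\Rc_\pol\cup0$;
\item $\WF(E^\pm)=\Rc^\pm\cup\Delta$ and $\WF(E)=\Rc$.
\end{enumerate}
\end{thm}

Part~(c) is older. The scalar case is found in~\cite{DH,Radzikowski}, and the bundle case
was obtained from Riesz distributions in~\cite[Thm.~A.5]{Sanders}. To prove (a) and~(b),
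Fewster computes the Hamilton orbits of three operators on $M\times M$ from their
subprincipal symbols, and uses Dencker's propagation of polarisation to move each fibre
to the diagonal. He then deforms $P$ so that it acts as a scalar operator in an earlier
region, reads off the answer there from the scalar case, and carries upper and lower
bounds back by further propagation arguments.

Our proof determines each fibre where it lies. Take a frame that is parallel along a
segment of a null geodesic. Every constant matrix $h$ is then the principal symbol, along
the strip, of an operator $A$ for which $[P,A]$ is microlocally smoothing. The identity
\begin{equation}\label{eq:key}
 P[A,E^\pm]=[P,A]E^\pm
\end{equation}
has no source on the diagonal, so causality forces $[A,E^\pm]$ to be microlocally smooth.
By the definition of the polarisation set, each polarisation $w$ satisfies $hw=wh$. As
$h$ is arbitrary, $w$ is a multiple of the identity matrix, which in this frame is
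parallel transport. Given~(c), this is the whole argument over $\Rc$. We prove~(c) as
well, since the construction of $A$ also gives it quickly. Beyond~\eqref{eq:Green} and
the standard calculus, the only substantial input is propagation of singularities for
scalar operators.

Section~\ref{sec:background} lists the results that we quote, and section~\ref{sec:pol}
gives two elementary lemmas on polarisation sets. The operators $A$ are constructed in
section~\ref{sec:Green}, where Theorem~\ref{thm:main} is proved.
Section~\ref{sec:conc} contains some closing remarks.

Finally, we indicate the origins of the ideas used. Fewster computes $\WF_\pol(\id)$ from
the fact that the identity commutes with every pseudodifferential
operator~\cite[Sec.~3.1, Example~1]{Fewster}; our point is that enough operators commute
microlocally with $E^\pm$ for the same reasoning to work. Commuting operators are a
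classical tool for propagating singularities (see, e.g.,~\cite{Joshi}), and the recursion
in Lemma~\ref{lem:intertwine} is the usual one for removing lower order terms, applied to
systems in~\cite{Dencker,IS}. That matrix symbols evolve by parallel transport is familiar
from the Egorov theorem of Jakobson and Strohmaier~\cite{JS}. Step~1 of our proof is
standard, and is the wavefront part of the first two steps in~\cite{Fewster}. Polarisation
sets for the Dirac field were computed earlier in~\cite{Kratzert,Hollands}, while Islam
and Strohmaier~\cite{IS} treat parametrices on bundles using Fourier integral operators,
which we shall not need.

\section{Background on kernels and pseudodifferential operators}\label{sec:background}

\paragraph{Conventions}
We trivialise densities by the metric, so that $P$ is the right-hand side
of~\eqref{eq:Weitz}, and in a chart we take kernels with respect to Lebesgue measure.
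These choices multiply kernels by positive smooth scalar functions, and so affect neither
$\WF$ nor $\WF_\pol$. We write $\dot T^*X$ for $T^*X$ without its zero section, and call
$u$ \emph{regular} at $\rho\in\dot T^*X$ if $\rho\notin\WF(u)$.

\paragraph{Causal structure}
In a globally hyperbolic spacetime, the relation $x\in J^+(x')$ is closed and
antisymmetric, the sets $J^+(x')\cap J^-(x)$ are compact, and no past- or
future-inextendible causal curve stays in a compact set; see~\cite[Ch.~14]{ONeill}
and~\cite{BS}. In particular, \eqref{eq:Green} gives
\begin{equation}\label{eq:supp}
 \supp E^\pm\subset\{(x,x'):x\in J^\pm(x')\}.
\end{equation}

\paragraph{Kernels}
The kernels of $AK$ and $KA$ are $(A\otimes1)K$ and $(1\otimes A^t)K$, where $A^t$ is the
formal dual of $A$. Both $P\otimes1$ and $1\otimes P^t$ are differential operators on
$M\times M$, with scalar principal symbols $q(x,k)$ and $q(x',k')$ respectively. If
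$\WF(K)\subset\dot T^*M\times\dot T^*M$, then $K$ extends continuously to compactly
supported distributions $f$, and~\cite[Thm.~8.2.13]{H1}
\begin{equation}\label{eq:WFKf}
 \WF(Kf)\subset\{(x,k):(x,k;y,-l)\in\WF(K)\text{ for some }(y,l)\in\WF(f)\}.
\end{equation}

\paragraph{Pseudodifferential operators}
All pseudodifferential operators are classical and properly supported, and we use their
calculus as in~\cite[Sec.~18.1]{H3}. We call $A$ \emph{smoothing at} $\rho$ if its full
symbol has order $-\infty$ in a conic neighbourhood of $\rho$; every $Au$ is then regular
at $\rho$. One always has $\WF(Au)\subset\WF(u)$, and the two sets agree wherever the
principal symbol $\sigma(A)$ is invertible. Propagation of
singularities~\cite[Thm.~6.1.1]{DH} states that, if $L$ is a scalar operator with real
principal symbol $p$, then $\WF(u)\setminus\WF(Lu)$ lies in $p^{-1}(0)$ and is invariant
under the flow of $X_p$ in the complement of $\WF(Lu)$.

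\section{The polarisation set}\label{sec:pol}

\subsection{Definition and first properties}

Let $u$ be a distributional section of a bundle $F\to X$. The fibre $W_\rho(u)\subset F_x$
of $\WF_\pol(u)$ over $\rho=(x,\xi)\in\dot T^*X$ is the intersection of the spaces
$\ker\sigma(Z)(\rho)$, as $Z$ runs over the operators of order zero from sections of $F$
to scalar functions for which $Zu$ is smooth~\cite{Dencker}. It is a linear subspace. We
need only the following facts, which are contained in~\cite[Sec.~2]{Dencker}.

\begin{lemma}\label{lem:test}
(i) If $Z$ is a pseudodifferential operator of any order, from $F$ to any bundle, and $Zu$
is regular at $\rho$, then $\sigma(Z)(\rho)$ annihilates $W_\rho(u)$. In particular,
$W_\rho(u)$ depends only on $u$ near $x$.
(ii) $W_\rho(u)\neq0$ if and only if $\rho\in\WF(u)$.
\end{lemma}
\begin{proof}
(i) Choose a scalar-valued $C$ of the opposite order to $Z$, smoothing outside a small
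conic neighbourhood of $\rho$, with $\sigma(C)(\rho)$ any given linear functional. Then
$CZu$ is smooth, so $\sigma(C)\sigma(Z)$ annihilates $W_\rho(u)$.
(ii) If $u$ is regular at $\rho$, take $Z=1$ in~(i). If $W_\rho(u)=0$, some
$\operatorname{rk}F$ of the operators in the definition have independent symbols at
$\rho$. Together they form an operator that is elliptic at $\rho$ and makes $u$ smooth.
\end{proof}

\subsection{Composition with a kernel}

In general $A\otimes1$ is not pseudodifferential on $M\times M$. The usual frequency
cutoff (cf.~\cite[Thm.~18.1.35]{H3}) removes this obstacle.

\begin{lemma}\label{lem:kernel}
Let $K$ be a kernel with $\WF(K)\subset\dot T^*M\times\dot T^*M$. Let $O$ be a chart
domain over which $B$ is trivial, and $A$ a pseudodifferential operator on $B$ whose
kernel has compact support in $O\times O$. Let $\rho=(x,k;x',-k')$, with $x,x'\in O$ and
$k,k'\neq0$.
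\begin{enumerate}[a)]
\item If $K$ is regular at $\rho$, so are $AK$ and $KA$.
\item If $A$ is smoothing at $(x,k)$, then $AK$ is regular at $\rho$.
\item If $AK-KA$ is regular at $\rho$, then
 $\sigma(A)(x,k)\,w=w\,\sigma(A)(x',k')$ for all $w\in W_\rho(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $K$ by $\chi K\chi$, where $\chi\in C_0^\infty(O)$ equals $1$ on a large enough
compact set; this changes none of $K$, $AK$, $KA$ near $(x,x')$. The directions in which
$\hat K(\xi,\xi')$ fails to decrease rapidly form the frequency projection of
$\WF(K)$~\cite[Prop.~8.1.3]{H1}, a closed cone that avoids $\xi=0$ and $\xi'=0$. So there
is a classical scalar symbol $\beta(\xi,\xi')$ of order zero, supported where
$C^{-1}|\xi|\le|\xi'|\le C|\xi|$ for some $C$, such that $(1-\beta)\hat K$ decreases
rapidly and $\beta=1$ at high frequencies in a conic neighbourhood of $(k,-k')$.

Let $a$ and $a^t$ be the full symbols of $A$ and $A^t$. Modulo smooth kernels,
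$AK=Z_1K$ and $KA=Z_2K$, where $Z_1$ and $Z_2$ have symbols
$\beta(\xi,\xi')\,a(y,\xi)\otimes1$ and $\beta(\xi,\xi')\,1\otimes a^t(y',\xi')$. These
are classical symbols on $O\times O$, because $|\xi|$ and $|\xi'|$ are comparable on
$\supp\beta$. This gives (a) and~(b). The principal part of $a^t(x',-k')$ is the transpose
of $\sigma(A)(x',k')$, so the principal symbol of $Z_1-Z_2$ at $\rho$ is
$w\mapsto\sigma(A)(x,k)w-w\sigma(A)(x',k')$, and (c) follows from Lemma~\ref{lem:test}(i).
\end{proof}

\section{Polarisations of the Green kernels}\label{sec:Green}

\subsection{Intertwining operators}

The proof rests on a single construction.

\begin{lemma}\label{lem:intertwine}
Let $L$ and $L'$ be second order $N\times N$ differential operators on an open set
$O\subset\RR^d$, with full symbols $p1+\ell_1+\ell_0$ and $p1+\ell'_1+\ell'_0$, where $p$
is real and scalar and subscripts give degrees of homogeneity. Let $c$ be a compact
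segment of an integral curve of $X_p$ whose projection to $O$ is an embedding. Given
$\rho_0\in c$ and a matrix $h$, there is an operator $A$ of order zero, with kernel
compactly supported in $O\times O$, such that $LA-AL'$ is smoothing at every point of $c$
and $a_0=\sigma(A)$ obeys
\begin{equation}\label{eq:transport}
 a_0(\rho_0)=h,\qquad Ta_0:=X_pa_0+\ii(\ell_1a_0-a_0\ell'_1)=0\quad\text{on }c.
\end{equation}
\end{lemma}
\begin{proof}
The vector field $|\xi|^{-1}X_p$ is invariant under dilations of $\xi$ and so descends to
$O\times S^{d-1}$, where $c$ becomes an embedded arc of one of its orbits. Flowing out a
small transversal disc through $\rho_0$ gives a flow box containing this arc. Let $U$ be
the cone over the box. For $f$ homogeneous of degree $1-j$ on $U$, the equation $Ta=f$,
with $a$ homogeneous of degree $-j$, is a linear ordinary differential equation along the
flow lines. It therefore has a smooth solution on all of $U$ for any smooth data on the
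disc.

We seek a symbol $a\sim\sum_{j\ge0}a_j$ with $a_j$ homogeneous of degree $-j$. As $p$ is
scalar, the composition formula shows that the symbol of $LA-AL'$ has no term of
degree~$2$, and that its term of degree $1-j$ is
\begin{equation}
 -\ii X_pa_j+\ell_1a_j-a_j\ell'_1+F_j=-\ii Ta_j+F_j,
\end{equation}
where $F_0=0$ and $F_j$ involves only $a_0,\dots,a_{j-1}$ and their derivatives. Solve the
equations $\ii Ta_j=F_j$ on $U$ in turn, with $a_0=h$ and $a_j=0$ $(j\geq1)$ on the disc.
Multiply each $a_j$ by a fixed cutoff that is compactly supported in the box and equals
$1$ near the arc, take an asymptotic sum, and quantise. Cutting off the kernel away from
the diagonal gives $A$.
\end{proof}

There are two immediate consequences. The first is the well-known extension of
propagation of singularities to systems with scalar principal symbol~\cite{Dencker,IS},
which we include to show that the scalar theorem suffices.

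\begin{cor}\label{cor:prop}
Let $L$ be a second order differential operator on a vector bundle, with real scalar
principal symbol $p$. Let $c$ be an integral curve of $X_p$ in $p^{-1}(0)$ on which
$\partial_\xi p\neq0$ and $Lu$ is regular. Then $c$ is contained in $\WF(u)$ or disjoint
from it.
\end{cor}
\begin{proof}
By connectedness it is enough to work near one point of $c$. There,
Lemma~\ref{lem:intertwine} with $h=1$ gives an elliptic $A$ with $L_0A-AL$ smoothing,
where $L_0$ is any scalar operator with principal symbol $p$. Now apply the scalar theorem
to the components of $Au$.
\end{proof}

The second is that $P$ has microlocal solutions that are singular at any given null
covector (cf.~\cite[Sec.~6.2]{DH} for scalar operators).

\begin{cor}\label{cor:singular}
For each $(x,k)\in\Nc$ there is a compactly supported distributional section $u$ of $B$
with $(x,k)\in\WF(u)\setminus\WF(Pu)$.
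\end{cor}
\begin{proof}
Since $\partial_kq\neq0$ at $(x,k)$, the eikonal equation $g^{-1}(\dd\phi,\dd\phi)=0$ has
a real solution near $x$ with $\phi(x)=0$ and $\dd\phi_x=k$~\cite[Thm.~6.4.5]{H1}. Choose
a local frame, and coordinates with $y^1=\phi$. Then $g^{11}\equiv0$, so
$P'=g^{\mu\nu}\partial_\mu\partial_\nu$ annihilates $v=\delta(y^1)e$, where $e\neq0$ is a
constant vector; moreover $(x,k)\in\WF(v)$. By Lemma~\ref{lem:intertwine} there is an $A$
that is elliptic at $(x,k)$, with $PA-AP'$ smoothing there. Put $u=Av$ and note that
$Pu=(PA-AP')v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The first two steps establish~(c), and the last two identify the fibres.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: upper bounds on the wavefront sets.}
By~\eqref{eq:Green},
\begin{equation}\label{eq:kernels}
 (P\otimes1)E^\pm=\id=(1\otimes P^t)E^\pm .
\end{equation}
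Let $(x,k;x',-k')\in\WF(E^+)\setminus\Delta$, so that $x\in J^+(x')$. Suppose first that
$k\neq0$. Then $k$ is null, since otherwise $P\otimes1$ would be elliptic at this point.
Let $c$ be the maximal strip through $(x,k)$. If $(x',k')\notin c$, the curve
$c\times\{(x',-k')\}$ misses $\Delta$, and so lies in $\WF(E^+)$ by
Corollary~\ref{cor:prop}. By~\eqref{eq:supp}, the part of the geodesic to the past of $x$
then stays in the compact set $J^+(x')\cap J^-(x)$, which is impossible. Hence
$(x,k)\sim(x',k')$. If instead $k=0$, then $k'\neq0$, and the same argument for
$1\otimes P^t$ traps a future-inextendible null geodesic from $x'$ in that compact set.
This case therefore does not occur. Treating $E^-$ in the same way, we obtain
\begin{equation}\label{eq:upper}
 \WF(E^\pm)\subset\Rc^\pm\cup\Delta,\qquad \WF(E)\subset\Rc,
\end{equation}
where the non-null points of $\Delta$ are excluded from $\WF(E)$ by $(P\otimes1)E=0$. In
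particular, \eqref{eq:WFKf} and Lemma~\ref{lem:kernel} apply to $E^\pm$ and $E$.

\medskip\noindent\emph{Step 2: lower bounds.}
Fix $(x,k)\in\Nc$ and take $u$ from Corollary~\ref{cor:singular}. We have $u=E^+Pu$, by
\eqref{eq:Green} and continuity, so \eqref{eq:WFKf} provides $(y,l)\in\WF(Pu)$ with
$(x,k;y,-l)\in\WF(E^+)$. As $Pu$ is regular at $(x,k)$, we have $(y,l)\neq(x,k)$.
Thus~\eqref{eq:upper} gives $(y,l)\sim(x,k)$ and $x\in J^+(y)\setminus\{y\}$. Then $E^-$
vanishes near $(x,y)$, whence $(x,k;y,-l)\in\WF(E)$. Because $(1\otimes P^t)E=0$,
Corollary~\ref{cor:prop} shows that $(x,k;x',-k')\in\WF(E)$ for every
$(x',k')\sim(x,k)$. So $\WF(E)=\Rc$.

At a point of $\Rc^\pm\setminus\Delta$ we have $E=\mp E^\pm$ near the base point
by~\eqref{eq:supp}, while $\Delta\subset\WF(E^\pm)$ by~\eqref{eq:kernels}. This
proves~(c). By Lemma~\ref{lem:test}(ii), the fibres in (a) and~(b) are nonzero exactly
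where claimed, and it remains to show that each is \emph{contained} in the stated line.

\medskip\noindent\emph{Step 3: the fibres over $\Rc$.}
Let $\rho=(x,k;x',-k')\in\Rc$, allowing $x=x'$. Choose a compact segment $c$ of the strip
that contains $(x,k)$ and $(x',k')$ in its interior. Its geodesic $\gamma$ is an embedded
arc, as there are no closed causal curves, and so has a tubular neighbourhood
$O\cong\RR^n$. Take a frame for $B$ over $O$ that is $\nabla^B$-parallel along $\gamma$.
In this frame $\Pi^{x',k'}_{x,k}$ is the identity matrix.

If $\Gamma$ is the connection $1$-form, then~\eqref{eq:Weitz} shows that the degree one
part of the symbol of $P$ is $2\ii\Gamma(\xi^\sharp)$ plus a scalar. On $c$ we have
$\Gamma(\xi^\sharp)=-\frac12\Gamma(\dot\gamma)=0$, so for $L=L'=P$ the transport
equation~\eqref{eq:transport} says that $a_0$ is constant on $c$. For any matrix $h$,
Lemma~\ref{lem:intertwine} therefore gives an $A$ such that, along $c$, $\sigma(A)=h$ and
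$[P,A]$ is smoothing.

From $PE^\pm=\id$ we get $P[A,E^\pm]=PAE^\pm-A=[P,A]E^\pm$, which is~\eqref{eq:key}. By
Lemma~\ref{lem:kernel}(b), this kernel is regular along $c\times\{(x',-k')\}$. The past
endpoint of $\gamma$ lies outside $J^+(x')$, so $E^+$ is regular at the corresponding end
of $c\times\{(x',-k')\}$, and so is $[A,E^+]$ by Lemma~\ref{lem:kernel}(a).
Corollary~\ref{cor:prop} for $P\otimes1$ now shows that $[A,E^+]$ is regular at $\rho$.
The future endpoint gives the same conclusion for $[A,E^-]$, and subtraction gives it for
$[A,E]$. By Lemma~\ref{lem:kernel}(c),
\begin{equation}
 hw=wh\qquad\text{for all }w\in W_\rho(K),\quad K\in\{E^+,E^-,E\}.
\end{equation}
A matrix that commutes with every $h$ is scalar, so
$W_\rho(K)\subset\CC\Pi^{x',k'}_{x,k}$. This proves~(b).

\medskip\noindent\emph{Step 4: the remaining diagonal fibres.}
Let $\rho=(x,k;x,-k)\in\Delta$, and let $h$ be a constant matrix in any local frame. Near
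$(x,x)$, the kernel $\id$ is annihilated by $K\mapsto hK-Kh$, and hence $E^\pm$ is
annihilated by $K\mapsto h(PK)-(PK)h$. These are differential operators on $M\times M$,
with principal symbols $w\mapsto[h,w]$ and $w\mapsto q(x,k)[h,w]$ at $\rho$. As $h$ is
arbitrary, Lemma~\ref{lem:test}(i) gives $W_\rho(\id)\subset\CC\,\id_{B_x}$, and also
$W_\rho(E^\pm)\subset\CC\,\id_{B_x}$ if $k$ is not null. Null $k$ were covered in Step~3,
since $\Pi^{x,k}_{x,k}=\id_{B_x}$. This completes the proof of~(a).
\end{proof}

\section{Conclusion}\label{sec:conc}

We have proved Theorem~\ref{thm:main} in full from one symbol construction. It produces
both the singular solutions that fix the wavefront sets and the commuting operators that
fix the polarisations. The argument also explains the form of the answer. Since the
principal symbol of $P$ is scalar, the whole matrix algebra acts along each strip by
microlocal symmetries of $P$; causality makes these symmetries of $E^\pm$; and the only
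maps between fibres that respect all of them are the multiples of parallel transport. The
consequences that Fewster draws from the theorem, including \cite[Cor.~1.2]{Fewster} and
the application to the Proca field, use only its statement and are not revisited here.

\end{document}
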